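\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[LDP for invariant measures of 2D NSEs with rough noise]
{Large deviations for the invariant measures of the 2D Navier-Stokes equations on a torus, up to and beyond space-time white noise}
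\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes equations on the two dimensional torus, driven by a small additive noise which has $\alpha$ more spatial derivatives than space-time white noise. For every $\alpha>-1/3$ we show that the solutions are global, that invariant measures exist, and that these measures obey a large deviation principle, governed by the quasi-potential, in all H\"older-Besov spaces of order less than $\alpha$. The covariance may be degenerate and may vary with the strength of the noise. We also determine exactly when the principle holds in the energy space.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}\label{sec-intro}

This paper concerns the stationary regime of a viscous incompressible fluid on the torus $\mathbb{T}^2$, stirred by a weak random force. In functional form, the Navier-Stokes equations (NSEs) read
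\begin{equation}\label{eqn-intro}
du(t)+Au(t)\,dt+B(u(t))\,dt=\sqrt{\eps}\,Q\,dW(t),\qquad u(0)=x.
\end{equation}
The notation is explained in Section \ref{sec-prel}. For now it is enough to know that $A$ is the Stokes operator in the space $H$ of square integrable, divergence free fields with zero mean, $B$ is the convection term, $W$ is a cylindrical Wiener process on $H$, and $Q=A^{-\alpha/2}G$ for a bounded operator $G$. The covariance is of trace class if $\alpha>1$, while space-time white noise corresponds to $\alpha=0$ and $G=I$. For $\alpha\leq0$ the solutions are in general distributions of infinite energy.

For $\alpha>1$ and $G$ invertible, Brze\'zniak and Cerrai \cite{BC} proved that the invariant measures $\nu_\eps$ of \eqref{eqn-intro} satisfy a large deviation principle (LDP) in $H$ as $\eps\downarrow0$. The action functional is the quasi-potential $U(x)$, that is, the least cost $\frac12\int|\varphi(t)|_H^2\,dt$ at which the skeleton equation
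\[
u'(t)+Au(t)+B(u(t))=Q\varphi(t)
\]
can be steered from rest to $x$. Their proof rests on exponential estimates for $\nu_\eps$, and they left open whether such estimates survive without the trace class assumption.

The theorem has been extended in several directions. Martirosyan \cite{M} treated bounded domains and deterministic forces, and Liu, Tang and Zhang \cite{LTZ} treated degenerate and multiplicative noise. Cerrai and Paskal \cite{CP} approached white noise through the operators
\begin{equation}\label{eqn-CP}
Q_\eps=(I+h_\eps A^m)^{-1/2},\qquad h_\eps\to0,
\end{equation}
and obtained the LDP in $H$ when $m>2$ and $\eps h_\eps^{-2/m}\to0$. Very recently, Bai, Feng and Zhao \cite{BFZ} weakened these conditions to $m>1$ and $\eps h_\eps^{-1/m}\to0$, allowing also a scalar multiplicative factor. In all these results on the NSEs, the covariance of the force is of trace class, and its trace tends to zero with $\eps$. Fixed rough noise has been handled for other equations, such as the one dimensional Burgers equation \cite{BFZ} and the strongly damped $\Phi^4_3$ model \cite{KM}.

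We prove that the LDP holds for every
\[
\alpha>-\tfrac13,
\]
in each H\"older-Besov space of order $s<\alpha$, see Theorem \ref{thm-main}. No non-degeneracy is required. For $\alpha\leq0$ we ask that the law of the noise be invariant under translations. In particular, the theorem of \cite{BC} holds in $H$ for all $\alpha>0$, and so do the exponential estimates. The operator $Q$ may depend on $\eps$. For the family \eqref{eqn-CP}, with any $m>0$, we get the LDP in all spaces of negative order with no relation between $\eps$ and $h_\eps$, and we show that it holds in $H$ if and only if $\eps\log(1/h_\eps)\to0$, see Theorem \ref{thm-H}.

The range $\alpha>-1/3$ deserves a comment. It is the whole range in which the method of Da Prato and Debussche \cite{DPD} gives local solutions, and the difficulty is to control them for long times. For exact white noise this was done in \cite{DPD} by means of an explicit Gaussian invariant measure. Hairer and Rosati \cite{HR} proved global existence for perturbations of white noise. For $\alpha=0$, Hairer and Zhao \cite{HZ} constructed an invariant measure when the intensity of the noise is small at high frequencies, and asked whether this smallness is needed \cite[Section 1.1]{HZ}. Theorem \ref{thm-existence} shows that it is not. For $\alpha<0$ we know of no earlier proof that the local solutions are global. The stationary weak solutions obtained by convex integration in \cite{LZ} belong to a larger class, in which uniqueness fails.

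Our a priori bound exploits the vorticity, although the solution is far too rough to have finite enstrophy. We filter the velocity at a frequency $N$, large enough for the filtered field to have $L^2$ norm a little below $N^{4/3}$. This field may be much larger than $N$, so that at frequency $N$ advection is not a perturbation of viscosity. However, advection disappears from It\^o's formula for the $L^p$ norm of a dyadic block of the vorticity, and only the gradient of the velocity is left. Three estimates then support one another. While this gradient is much smaller than $N^2$, the high frequencies remain almost as small as in the Stokes equation. The stress they exert is then too weak to prevent the decay of the filtered energy. Finally, the bounds on stress and energy control the $L^p$ norm of the filtered vorticity, and hence the gradient.

Several ingredients are borrowed. A cut-off depending on the size of the solution is used in \cite{HR}, and the treatment of the low frequencies of the noise by It\^o's formula comes from \cite{HZ}. The estimate of the stress is in the spirit of \cite{CET}, the frequency above which viscosity dominates is a relative of the dissipation wavenumber of \cite{CS}, and the lower bound for the $L^p$ dissipation goes back to Danchin and Planchon, see \cite{Pl}. As in \cite{HW}, large deviations in finite time are derived from those of the noise and its square; for the NSEs with the noise \eqref{eqn-CP}, they were studied in \cite{CD}. The identification of the action functional through subsequences and a dynamic programming identity follows \cite{BS,Pu}. We consider only the torus and additive noise, and we neither use nor prove uniqueness of the invariant measure.

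The paper is arranged as follows. Section \ref{sec-prel} contains the notation and the local theory, and Section \ref{sec-skeleton} deals with the skeleton equation. In Section \ref{sec-LDP} we describe the noise and the quasi-potential and state the main results. Section \ref{sec-exp}, the heart of the paper, gives the exponential estimates. The lower and upper bounds are derived from them in Sections \ref{sec-lower} and \ref{sec-upper}. Two lemmata needed in Section \ref{sec-exp} are proved in Section \ref{sec-lemmata}, and the Gaussian computations are collected in Appendix \ref{app}.

\section{Notation and preliminaries}\label{sec-prel}

Let $\mathbb{T}^2=\mathbb{R}^2/2\pi\mathbb{Z}^2$; any other side length is reduced to this one by scaling. We write $|\cdot|_q$ for the norm of $L^q(\mathbb{T}^2)$ and $P$ for the orthogonal projection of $L^2$ onto $H$. We set
\[
A=-\Delta,\qquad B(u)=P\divv(u\otimes u),\qquad H^s=D(A^{s/2}),\qquad V=H^1,\qquad V'=H^{-1}.
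\]
For a field $F$, we denote by $F^\circ$ the difference between $F$ and its spatial mean.

A number $\alpha>-1/3$ is fixed throughout, and $\gamma=\max\{-\alpha,0\}$. We also fix an even integer $p$, put
\begin{equation}\label{eqn-parameters}
\delta=\frac2p,\qquad \kappa=\frac13-6\delta,\qquad \beta=\kappa+2\delta=\frac13-4\delta,
\end{equation}
and take $p$ so large that $\kappa>\gamma$. The sign $\lesssim$ hides a constant which may depend on the fixed exponents and on the bound in Assumption \ref{ass} below, but never on $\eps$, on time or on dyadic indices.

Let $\chi:\mathbb{R}^2\to[0,1]$ be smooth and radial, equal to $1$ for $|k|\leq1$ and to $0$ for $|k|\geq2$. For $j\geq0$, let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}k)$, and let $\Delta_j=S_j-S_{j-1}$, where $S_{-1}=0$. A subscript $i$, $j$ or $l$ attached to a field denotes a dyadic block, $f_j=\Delta_jf$. For $j\geq1$ its frequencies satisfy $2^{j-1}<|k|<2^{j+1}$. The operators $S_j$ are bounded in every $L^q$, uniformly in $j$. If $f$ has frequencies $|k|\leq\lambda$, $\lambda\geq1$, Bernstein's inequalities give $|\nabla f|_q\lesssim\lambda|f|_q$ and $|f|_\infty\lesssim\lambda^{2/q}|f|_q$. We shall also use the following standard bounds, in which $u$ is divergence free with zero mean, see \cite[Chapter 2]{BCD}:
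\begin{gather}
|u_j|_q\lesssim2^{-j}|\curl u_j|_q\quad(1\leq q\leq\infty),\qquad |\nabla u|_p\lesssim|\curl u|_p,\label{eqn-BS}\\
|S_j(fg)-fS_jg|_\infty\lesssim2^{-j}|\nabla f|_\infty|g|_\infty,\label{eqn-comm}\\
|e^{-tA}u_j|_\infty\lesssim e^{-c4^jt}|u_j|_\infty,\qquad |e^{-tA}P\divv F_j|_\infty\lesssim2^je^{-c4^jt}|F_j|_\infty.\label{eqn-heat}
\end{gather}
For $0<\vartheta<1$ and $t>0$ we have the elementary inequalities
\begin{equation}\label{eqn-elementary}
\begin{gathered}
\sum_{j\geq0}4^{j\vartheta}e^{-c4^jt}\lesssim t^{-\vartheta},\\
\int_0^te^{-c4^j(t-s)}\big(4^{j\vartheta}+s^{-\vartheta}\big)\,ds\lesssim4^{-j(1-\vartheta)}\min\{1,4^jt\}^{1-\vartheta}.
\end{gathered}
\end{equation}

Let $\|f\|_s=\sup_j2^{js}|f_j|_\infty$. We denote by $\cC^s$ the completion of the trigonometric polynomials in this norm, and by $E^s$ the subspace of divergence free fields with zero mean. These are separable Banach spaces, and closed balls of $\|\cdot\|_s$ are compact in $\cC^{s'}$ for $s'<s$. Our state space is
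\[
E=E^{-\kappa}.
\]

If $\max\{i,l\}\geq j+3$ and $|i-l|\geq3$, the frequencies of $f_i\otimes g_l$ exceed $2^{j+1}$. Hence
\begin{equation}\label{eqn-product}
S_j(f\otimes g)=S_j(S_{j+2}f\otimes S_{j+2}g)+\sum_{(i,l)\in\Lambda_j}S_j(f_i\otimes g_l),
\end{equation}
where $\Lambda_j=\{(i,l):\max\{i,l\}\geq j+3,\ |i-l|\leq2\}$. Both indices in $\Lambda_j$ exceed $j$, and so
\begin{equation}\label{eqn-product2}
|S_j(f\otimes g)|_\infty\lesssim\|f\|_{-\kappa}\Big(4^{j\kappa}\|g\|_{-\kappa}+\sum_{l>j}2^{l\kappa}|g_l|_\infty\Big).
\end{equation}
Since $\kappa<1/3$, the product extends to a continuous map $\cC^{-\kappa}\times\cC^{1/3}\to\cC^{-2\kappa}$, for which \eqref{eqn-product} and \eqref{eqn-product2} remain true.

We now recall the local theory of \cite{DPD}, in the form needed here. Let
\[
\cZ_T=C([0,T];E)\times C([0,T];\cC^{-2\kappa}),
\]
the second component being matrix valued. In a pair $\bz=(z,Z)\in\cZ_T$, the field $Z$ plays the role of $z\otimes z$. Given $x\in E$ and $\bz\in\cZ_T$, we put
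\begin{equation}\label{eqn-ansatz}
\ell(t)=e^{-tA}x,\qquad y=\ell+v,\qquad u=z+y,\qquad \Pi=Z+z\otimes y+y\otimes u,
\end{equation}
and look for a continuous $E^{1/3}$-valued function $v$ such that
\begin{equation}\label{eqn-v}
v(t)=-\int_0^te^{-(t-s)A}P\divv\Pi(s)\,ds.
\end{equation}

\begin{proposition}\label{prop-local}
For every $(x,\bz)\in E\times\cZ_T$, equation \eqref{eqn-v} has a unique maximal solution. Either it is defined on $[0,T]$, or it is defined and unbounded in $E^{1/3}$ on some $[0,T^*)$, with $T^*\leq T$. The set $\cO_T$ of data for which the first case occurs is open, and the map $\cO_T\ni(x,\bz)\mapsto v\in C([0,T];E^{1/3})$ is continuous.
\end{proposition}

\begin{proof}
By \eqref{eqn-heat} and \eqref{eqn-elementary}, $\sum_l2^{l\kappa}|y_l(t)|_\infty\lesssim t^{-\kappa}\|x\|_{-\kappa}+\|v(t)\|_{1/3}$. If the norms of $x$, $\bz$ and $v$ are at most $R$, it follows from \eqref{eqn-product2} that
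\[
|\Pi_j(t)|_\infty\leq C_R\,(4^{j\kappa}+t^{-\kappa}).
\]
For two such triples, the difference of the fields $\Pi$ obeys the same bound, multiplied by the distance between the triples. By \eqref{eqn-heat} and \eqref{eqn-elementary}, the integral in \eqref{eqn-v}, taken over $[t_0,t]$, is bounded by $C_R$ in the norm $\|\cdot\|_{1-2\kappa}$ and by $C_R(t-t_0)^{1/3-\kappa}$ in the norm $\|\cdot\|_{1/3}$, and likewise for differences. Its blocks are continuous in $t$ and $1-2\kappa>1/3$, so it is continuous in $E^{1/3}$. Thus the Banach fixed point theorem continues a solution from any time $t_0$, over an interval whose length depends only on bounds for $x$, $\bz$ and $\|v(t_0)\|_{1/3}$, with Lipschitz dependence on these data. All the assertions follow by iteration.
\end{proof}

\section{The skeleton equation}\label{sec-skeleton}

Let $g\in L^2(t_0,t_1;V')$. For every initial value in $H$, the equation
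\begin{equation}\label{eqn-skeleton}
u'+Au+B(u)=g
\end{equation}
has exactly one solution in $C([t_0,t_1];H)\cap L^2(t_0,t_1;V)$, which is the limit of its Galerkin approximations \cite[Theorems III.3.1 and III.3.2]{T}. We call it a \emph{Leray solution}. It satisfies
\begin{equation}\label{eqn-energy}
\frac d{dt}|u|_H^2+|u|_V^2\leq|g|_{V'}^2,
\end{equation}
and, if $\tilde u$ is another Leray solution with the same force,
\begin{equation}\label{eqn-stability}
|u(t)-\tilde u(t)|_H^2\leq|u(t_0)-\tilde u(t_0)|_H^2\exp\Big(C\int_{t_0}^t|u(s)|_V^2\,ds\Big).
\end{equation}

For $g\in L^2(0,T;H^{-\gamma})$ we define
\[
z^g(t)=\int_0^te^{-(t-s)A}g(s)\,ds,\qquad \bz^g=\big(z^g,(z^g\otimes z^g)^\circ\big).
\]
The map $g\mapsto z^g$ is bounded with values in $C([0,T];H^{1-\gamma})$, and
\begin{equation}\label{eqn-embeddings}
H^{1-\gamma}\subset H^{1-\kappa}\subset L^{2/\kappa}\subset\cC^{-\kappa},\qquad L^{1/\kappa}\subset\cC^{-2\kappa}.
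\end{equation}
Hence $\bz^g\in\cZ_T$.

\begin{lemma}\label{lem-skeleton}
If $x\in E$ and $g\in L^2(0,T;H^{-\gamma})$, then $(x,\bz^g)\in\cO_T$. The corresponding function $u$ in \eqref{eqn-ansatz}, denoted by $u^{x,g}$, is a Leray solution of \eqref{eqn-skeleton} on $[t_0,T]$ for every $t_0>0$, and on $[0,T]$ if $x\in E\cap H$.
\end{lemma}

\begin{proof}
Suppose that $v$ exists on $[0,t_1]$. Then $z^g+v$ is bounded in $L^4$ and $|\ell(t)|_\infty\lesssim t^{-\kappa/2}\|x\|_{-\kappa}$. Thus $u\in L^4(0,t_1;L^4)$ and $P\divv\Pi=B(u)\in L^2(0,t_1;V')$. So $u$ solves the Stokes equation with a force in $L^2(0,t_1;V')$, and it is a Leray solution on $[t_0,t_1]$ whenever $u(t_0)\in H$. This is the case for all $t_0>0$.

It remains to exclude blow-up. Choose $t_0>0$ with $u(t_0)\in V$. By the Sobolev and H\"older inequalities,
\[
|B(u)|_{H^{-\kappa}}\lesssim|u\cdot\nabla u|_{2/(1+\kappa)}\leq|u|_{2/\kappa}|\nabla u|_2\lesssim|u|_{H^{1-\kappa}}|u|_V.
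\]
Testing with $A^{1-\kappa}u$, we see that the Galerkin approximations satisfy
\[
\frac d{dt}|u|^2_{H^{1-\kappa}}\lesssim|u|_V^2\,|u|^2_{H^{1-\kappa}}+|g|_{H^{-\kappa}}^2.
\]
By \eqref{eqn-energy} and Gronwall's lemma, the Leray solution starting from $u(t_0)$ is bounded in $H^{1-\kappa}$ on $[t_0,T]$. By \eqref{eqn-embeddings}, $\Pi$ is then bounded in $\cC^{-2\kappa}$ after time $t_0$, for as long as $v$ exists. Now \eqref{eqn-heat} shows that $v$ stays bounded in $E^{1/3}$, and Proposition \ref{prop-local} applies.
\end{proof}

\section{LDP for the NSEs with rough noise}\label{sec-LDP}

For $\eps\in(0,1]$ and $x\in E$ we study the problem
\begin{equation}\label{eqn-SNSE}
du+\big(Au+B(u)\big)\,dt=\sqrt\eps\,Q_\eps\,dW,\qquad u(0)=x.
\end{equation}
Here $W=\sum_kW_ke_k$, where $\{e_k\}$ is an orthonormal basis of $H$ with $Ae_k=\lambda_ke_k$ and the $W_k$ are independent Brownian motions. The next hypothesis is in force from now on.

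\begin{assumption}\label{ass}
We have $Q_\eps=A^{-\alpha/2}G_\eps$ and $Q=A^{-\alpha/2}G$, where $G_\eps$ and $G$ are bounded operators in $H$, $\sup_\eps\|G_\eps\|<\infty$, and $G_\eps^*\to G^*$ strongly as $\eps\downarrow0$. If $\alpha\leq0$, the operators $G_\eps G_\eps^*$ commute with the translations of $\mathbb{T}^2$.
\end{assumption}

A family $\{\mu_\eps\}$ of probability measures on a Polish space satisfies the LDP with action functional $I$ if the sets $\{I\leq r\}$ are compact and
\[
\liminf_{\eps\to0}\eps\log\mu_\eps(O)\geq-\inf_OI,\qquad \limsup_{\eps\to0}\eps\log\mu_\eps(F)\leq-\inf_FI
\]
for all open $O$ and closed $F$. It is exponentially tight if for every $r$ there is a compact set whose complement has measure at most $e^{-r/\eps}$ for all small $\eps$. We need four general facts, all for Polish spaces.
\begin{enumerate}
\item[(F1)] For an exponentially tight family, every sequence $\eps\downarrow0$ has a subsequence along which an LDP holds \cite[Lemma 4.1.23]{DZ}.
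\item[(F2)] If two families satisfy the LDP, so does their product, with the sum of the two functionals \cite[Exercises 4.1.10 and 4.2.7]{DZ}.
\item[(F3)] Let $\{\mu_\eps\}$ satisfy the LDP with functional $I$, and let $\Phi$ be measurable and continuous on an open set containing $\{I<\infty\}$. Then the image measures satisfy the LDP with functional $I^\Phi(\bar x)=\min\{I(x):\Phi(x)=\bar x\}$, where $\min\emptyset=\infty$ \cite[Theorem 4.2.1 and the remarks after it]{DZ}.
\item[(F4)] Let the laws of $X_\eps$ satisfy the LDP with functional $I$, and let continuous maps $\Phi^n$ converge to a measurable map $\Phi$, uniformly on each set $\{I\leq r\}$. If
\[
\lim_{n\to\infty}\limsup_{\eps\to0}\eps\log\PP\big(\operatorname{dist}(\Phi^n(X_\eps),Y_\eps)>\varrho\big)=-\infty\quad\mbox{for all }\varrho>0,
\]
then the laws of $Y_\eps$ satisfy the LDP with functional $I^\Phi$ \cite[Theorem 4.2.23]{DZ}.
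\end{enumerate}

The properties of the stochastic convolution
\[
z_\eps(t)=\sqrt\eps\int_0^te^{-(t-s)A}Q_\eps\,dW(s)
\]
which we use are of a familiar kind, compare \cite{DPD,HW}. They are proved in Appendix \ref{app}.

\begin{proposition}\label{prop-noise}
Let $T>0$ and $s<\alpha$. Almost surely, $z_\eps\in C([0,T];E^s)$ and $(S_nz_\eps\otimes S_nz_\eps)^\circ$ converges in $C([0,T];\cC^{-2\kappa})$ to a limit $Z_\eps$. There are $C,c>0$, depending on $T$ and $s$, such that for all $R>0$ and $\eps\in(0,1]$
\begin{equation}\label{eqn-tails}
\PP\Big(\sup_{t\leq T}\|z_\eps(t)\|_s>R\Big)+\PP\Big(\sup_{t\leq T}\|Z_\eps(t)\|_{-2\kappa}>R^2\Big)\leq Ce^{-cR^2/\eps}.
\end{equation}
The laws of $\bz_\eps=(z_\eps,Z_\eps)$ satisfy the LDP in $\cZ_T$ with action functional
\[
J_T(\bz)=\min\Big\{\tfrac12|\varphi|^2_{L^2(0,T;H)}:\ \bz=\bz^{Q\varphi}\Big\}.
\]
\end{proposition}

As in \cite{DPD}, the solution $u^x_\eps$ of \eqref{eqn-SNSE} is, by definition, the function $u$ given by \eqref{eqn-ansatz} and \eqref{eqn-v} with $\bz=\bz_\eps$. Up to its possible blow-up time, it is an adapted process, continuous in $E$. By the continuity of the product,
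\[
P\divv\Pi(t)=\lim_{n\to\infty}B(S_nu(t)),\qquad t>0,
\]
in the sense of distributions. So the nonlinear term depends on $u(t)$ alone and contains no counterterm. Moreover, for $t_0>0$,
\[
u(t_0+t)=\big[z_\eps(t_0+t)-e^{-tA}z_\eps(t_0)\big]+e^{-tA}u(t_0)+\big[v(t_0+t)-e^{-tA}v(t_0)\big].
\]
By uniqueness, $u(t_0+\cdot)$ is therefore the solution which starts from $u(t_0)$ and is driven by $W(t_0+\cdot)-W(t_0)$. This gives the Markov property.

\begin{remark}\label{rem-classical}
Suppose that $z_\eps$ is continuous in $L^4$, as happens if $\alpha>0$, or for the family \eqref{eqn-CP}. For $x\in H$ there is then a unique solution with $u-z_\eps\in C([0,T];H)\cap L^2(0,T;V)$, see \cite{F,BL}, and this is the solution used in \cite{BC,CP}. If $x\in E\cap H$, it coincides with $u^x_\eps$, by the first paragraph of the proof of Lemma \ref{lem-skeleton}. Since $V\subset E$, it lies in $E$ at almost every time, whatever $x\in H$. Hence its invariant measures are carried by $E\cap H$, and they are among those considered below.
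\end{remark}

We define the quasi-potential on the negative half-line. For $x\in H$,
\begin{equation}\label{eqn-U}
U(x)=\inf\ \frac12\int_{-\infty}^0|\varphi(t)|_H^2\,dt,
\end{equation}
where the infimum runs over all pairs $(u,\varphi)$ such that $u$ is a Leray solution of \eqref{eqn-skeleton} with $g=Q\varphi$ on every interval $[-T,0]$, $u(0)=x$, and $|u(t)|_H\to0$ as $t\to-\infty$. We put $U=\infty$ outside $H$. In the setting of \cite{BC} this is the functional used there, by \cite[Theorem 4.4(2)]{BC}. For $Q=I$ one has $U(x)=|x|_V^2$, see \cite{BCF}. By \eqref{eqn-energy}, $|x|_H^2\lesssim U(x)$, so $U$ vanishes only at the origin.

We can now state our results.

\begin{theorem}\label{thm-existence}
For all $\eps\in(0,1]$ and $x\in E$, the solution $u_\eps^x$ is almost surely global. The associated Markov semigroup on $E$ is Feller and has at least one invariant probability measure. Every such measure is carried by $E^s$, for all $s<\alpha$.
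\end{theorem}

No smallness of the noise is involved here, since $\|G_\eps\|$ may be arbitrarily large. In what follows, $\nu_\eps$ is an arbitrary choice of an invariant probability measure for each $\eps$.

\begin{theorem}\label{thm-main}
Let $\alpha>-1/3$ and let Assumption \ref{ass} hold. For every $s<\alpha$, the family $\{\nu_\eps\}$ satisfies the LDP in $E^s$ with action functional $U$.
\end{theorem}

\begin{theorem}\label{thm-H}
Suppose in addition that $\theta_\eps:=\eps\,\|A^{-1/2}Q_\eps\|_{\rm HS}^2$ is finite for every $\eps$, where $\|\cdot\|_{\rm HS}$ is the Hilbert-Schmidt norm in $H$. Then $\nu_\eps(H)=1$, and $\{\nu_\eps\}$ satisfies the LDP in $H$ with action functional $U$ if and only if $\theta_\eps\to0$.
\end{theorem}

If $\alpha>0$, then $\theta_\eps\lesssim\eps$. The family \eqref{eqn-CP} satisfies Assumption \ref{ass} with $\alpha=0$ and $Q=I$, and in that case $\theta_\eps=\eps\sum_{k\in\mathbb{Z}^2\setminus\{0\}}|k|^{-2}(1+h_\eps|k|^{2m})^{-1}$ is of the order of $\eps\log(1/h_\eps)$.

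\section{Exponential estimates}\label{sec-exp}

In this section we prove Theorem \ref{thm-existence}, together with the following extension of \cite[Theorem 5.1]{BC}.

\begin{theorem}\label{thm-exp}
For all $s<\alpha$ and $r>0$ there is $R>0$ such that, for every $\eps\in(0,1]$ and every invariant probability measure $\nu_\eps$,
\[
\nu_\eps\big(\|x\|_s>R\big)\leq e^{-r/\eps}.
\]
In particular, $\{\nu_\eps\}$ is exponentially tight in $E^s$ for every $s<\alpha$.
\end{theorem}

In place of a single Lyapunov function we use a sequence of norms. For $n\geq1$ let $N=2^n$ and
\[
M_0=N^{4/3-5\delta},\qquad M_1=N^{2-5\delta},\qquad a_j=2^{j\beta+p(n-j)^+},\qquad b_j=2^{j(1-2\delta)}a_j.
\]
Note that $b_j=2^{j(1+\kappa)+p(n-j)^+}$. This sequence decreases geometrically for $j\leq n$, and its minimum is $b_n=N^{1+\kappa}$. For $x\in E$ we set
\begin{equation}\label{eqn-norm}
[x]_n=\max\bigg\{\frac{|S_nx|_2}{M_0},\ \frac{|\curl S_nx|_p}{M_1},\ \sup_{j\geq0}\frac{|\curl x_j|_p}{2^{j(1-\delta)}a_j}\bigg\}.
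\end{equation}
By Bernstein's inequalities, \eqref{eqn-BS} and the identity $S_{n-1}=S_{n-1}S_n$,
\begin{equation}\label{eqn-norm2}
[x]_n\lesssim N^{-\delta}\|x\|_{-\kappa},\qquad |x_j|_\infty\lesssim a_j[x]_n,\qquad [x]_{n-1}\leq C_*[x]_n,
\end{equation}
with $C_*\geq2$ independent of $n$. Thus $[\,\cdot\,]_n$ is continuous on $E$, and each $x\in E$ belongs to
\[
\cB_n=\{x\in E:[x]_n\leq1\}
\]
for all large $n$. The main step is to show that in a fixed time the solution moves from $\cB_n$ to $\cB_{n-1}$, with overwhelming probability.

\begin{proposition}\label{prop-step}
There exist $T>0$, $n_0\in\mathbb{N}$ and constants $K_n$ with the following property. If $n\geq n_0$, $\eps\in(0,1]$ and $x\in\cB_n$, then, with probability at least $1-\exp(-N^\delta/\eps)$, the solution $u^x_\eps$ exists on $[0,T]$ and
\[
\sup_{t\leq T}\|v(t)\|_{1/3}\leq K_n,\qquad u_\eps^x(T)\in\cB_{n-1}.
\]
\end{proposition}

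We rely on two lemmata, proved in Section \ref{sec-lemmata}. The first is deterministic and concerns the stress
\[
\sigma^j=S_j\Pi-S_ju\otimes S_ju .
\]

\begin{lemma}\label{lem-stress}
Let $n$ be large enough, and let $x\in\cB_n$ and $\bz\in\cZ_T$ satisfy
\begin{equation}\label{eqn-goodnoise}
\sup_{t\leq T}\|z(t)\|_{-\kappa}\leq N^{2\delta},\qquad\sup_{t\leq T}\|Z(t)\|_{-2\kappa}\leq N^{4\delta}.
\end{equation}
Suppose that the solution of \eqref{eqn-v} exists on $[0,t_1]\subset[0,T]$ and that $[u(t)]_n\leq2$ there. Then, for $0<t\leq t_1$ and $j\geq(1-\delta)n-1$,
\[
\|v(t)\|_{1/3}\leq K_n,\qquad|\nabla S_ju(t)|_\infty\lesssim4^{j(1-\delta)},\qquad|\sigma^j(t)|_\infty\lesssim b_j\big(1+(4^jt)^{-\beta}\big).
\]
The implicit constants and the threshold for $n$ depend only on $p$, and $K_n$ depends only on $p$ and $n$.
\end{lemma}

\begin{lemma}\label{lem-comparison}
For all $K\geq1$ and $\varrho\in(0,1)$ there exist $c_0,\eta_0>0$ with the following property. Let $T,\eps>0$, $\lambda\geq1$ and $0<\eta\leq\eta_0$, and let $\sm$ be a continuous martingale with $\sm(0)=0$ and
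\begin{equation}\label{eqn-bracket}
d\langle\sm\rangle\leq K\eps\lambda\eta^2\,dt.
\end{equation}
Then, outside an event of probability at most $2(1+\lambda T)\exp(-c_0/(\eps\eta^2))$, the following holds. If $X\geq0$ is a function on an interval $[0,t_1]\subset[0,T]$ such that $X(0)\leq1$, $X-\sm$ is absolutely continuous, and
\begin{equation}\label{eqn-drift}
(X-\sm)'\leq\lambda\Big(-K^{-1}X^{1+\delta}+K\eta^2\big(1+(\lambda t)^{-2\beta}\big)\Big),
\end{equation}
then $X(t)\leq e^{-c_0t}+3\varrho$ on $[0,t_1]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-step}]
The time $T$ will be chosen in Step 4; no constant in Steps 1--3 depends on it. Write $u=u_\eps^x$ and $\omega=\curl u$. Let $\tau$ be the minimum of $T$, the blow-up time and the first time at which $[u(t)]_n=2$. Let $\Omega_n$ be the event that $\bz_\eps$ satisfies \eqref{eqn-goodnoise}. On $\Omega_n$, the bounds of Lemma \ref{lem-stress} hold for $0<t<\tau$.

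For $t<\tau$, the process $S_ju$ is a finite dimensional semimartingale, and
\begin{equation}\label{eqn-filtered}
dS_ju+\big(AS_ju+B(S_ju)+P\divv\sigma^j\big)\,dt=\sqrt\eps\,S_jQ_\eps\,dW.
\end{equation}
We take the curl, and then subtract the equations for $j$ and $j-1$. This gives
\begin{align}
dS_j\omega+(S_ju\cdot\nabla-\Delta)S_j\omega\,dt&=-\curl\divv\sigma^j\,dt+\sqrt\eps\curl S_jQ_\eps\,dW,\label{eqn-lowvort}\\
d\omega_j+(S_ju\cdot\nabla-\Delta)\omega_j\,dt&=-\big(\divv(u_j\,S_{j-1}\omega)+\curl\divv(\sigma^j-\sigma^{j-1})\big)\,dt\notag\\
&\qquad+\sqrt\eps\curl\Delta_jQ_\eps\,dW.\label{eqn-blockvort}
\end{align}
The frequencies of $\sigma^j$ are below $2^{j+2}$, so $|\divv\sigma^j|_\infty\lesssim2^j|\sigma^j|_\infty$. For the noise we have
\begin{equation}\label{eqn-noisesize}
\|S_jQ_\eps\|_{\rm HS}^2\lesssim4^{j(1+\kappa)},\qquad\sup_{\xi\in\mathbb{T}^2}\sum_k|(\curl S_jQ_\eps e_k)(\xi)|^2\lesssim4^{j(2+\kappa)},
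\end{equation}
and hence the same bounds with $\Delta_j$ in place of $S_j$. Indeed, the last sum is the squared norm of a linear functional on $H$. So both quantities are at most $\|G_\eps\|^2$ times their values for $G_\eps=I$, and these are estimated by summing $|k|^{-2\alpha}\leq|k|^{2\kappa}$, respectively $|k|^{2+2\kappa}$, over the frequencies $0<|k|<2^{j+1}$.

In Steps 1--3 we attach a process $X$ to the terms of \eqref{eqn-norm}. Its martingale part $\sm$, stopped at $\tau$, will satisfy \eqref{eqn-bracket} almost surely, and \eqref{eqn-drift} will hold on $\Omega_n$ for $t<\tau$. One constant $K$, independent of $n$, $j$, $x$, $\eps$ and $T$, will serve in all cases.

\smallskip
\emph{Step 1. The filtered energy.} By \eqref{eqn-filtered}, It\^o's formula and $\langle B(S_nu),S_nu\rangle=0$, the drift of $|S_nu|_2^2$ is at most
\[
-|\nabla S_nu|_2^2+|\sigma^n|_2^2+\eps\|S_nQ_\eps\|_{\rm HS}^2\leq-|S_nu|_2^2+CN^{2(1+\kappa)}(1+t^{-2\beta}).
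\]
The bracket of its martingale part grows at a rate at most $4\eps|S_nu|_2^2\|S_nQ_\eps\|^2_{\rm HS}$. Now $N^{1+\kappa}=N^{-\delta}M_0$, and $X=|S_nu|_2^2/M_0^2$ is at most $4$ before $\tau$. Hence $X$ satisfies \eqref{eqn-bracket} and \eqref{eqn-drift} with $\lambda=1$ and $\eta=N^{-\delta}$.

\smallskip
\emph{Step 2. An $L^p$ inequality.} Equations \eqref{eqn-lowvort} and \eqref{eqn-blockvort} both have the form
\[
df+(S_ju\cdot\nabla-\Delta)f\,dt=\divv\Psi\,dt+\sqrt\eps\sum_kg^k\,dW_k,\qquad f=\curl F,
\]
because the curl of a planar field is the divergence of the rotated field. Let $\mathcal{D}=\int f^{p-2}|\nabla f|^2$. Since $S_ju$ is divergence free, it does not appear in It\^o's formula:
\begin{align*}
d|f|_p^p&=p(p-1)\Big(-\mathcal{D}-\int f^{p-2}\nabla f\cdot\Psi+\frac\eps2\int f^{p-2}\sum_k(g^k)^2\Big)dt\\
&\qquad+p\sqrt\eps\sum_k\Big(\int f^{p-1}g^k\Big)dW_k.
\end{align*}
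H\"older's inequality gives
\[
\Big|\int f^{p-2}\nabla f\cdot\Psi\Big|\leq\mathcal{D}^{1/2}|f|_p^{p/2-1}|\Psi|_p\leq\tfrac12\mathcal{D}+\tfrac12|f|_p^{p-2}|\Psi|_p^2.
\]
Integrating by parts in $|f|_p^p=\int f^{p-1}\curl F$ and using H\"older's inequality in the same way, we also get
\[
|f|_p^{p+2}\leq(p-1)^2\,|F|_p^2\,\mathcal{D}.
\]
Recall that $\delta=2/p$. It follows that $X=|f|_p^p/\Theta^p$ satisfies \eqref{eqn-bracket} and \eqref{eqn-drift}, provided that
\begin{equation}\label{eqn-conditions}
\begin{gathered}
|f|_p\leq2\Theta,\qquad\Big|\sum_k(g^k)^2\Big|_\infty\lesssim\lambda\eta^2\Theta^2,\\
|F|_p\lesssim\lambda^{-1/2}\Theta,\qquad|\Psi|_p\lesssim\lambda^{1/2}\eta\,\Theta\big(1+(\lambda t)^{-\beta}\big).
\end{gathered}
\end{equation}
Only the first line is needed for \eqref{eqn-bracket}.

\smallskip
\emph{Step 3. The vorticity.} We first take $f=S_n\omega$, $F=S_nu$ and
\[
\Theta=M_1,\qquad\lambda=N^{2/3},\qquad\eta=N^{-\delta},\qquad\mbox{so that}\quad\lambda^{1/2}\eta\,\Theta=N^{2+\kappa}=Nb_n.
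\]
The first line of \eqref{eqn-conditions} follows from the definition of $\tau$ and from \eqref{eqn-noisesize}. The bound on $\Psi$ follows from Lemma \ref{lem-stress}, as $\lambda\leq N^2$. The Gagliardo-Nirenberg inequality gives $|F|_p\lesssim|F|_2^{1-\vartheta}|\nabla F|_p^\vartheta$ with $\vartheta=\frac{p-2}{2p-2}<\frac12$. Together with $|F|_2\lesssim|\nabla F|_p$ and \eqref{eqn-BS}, this yields
\[
|F|_p\lesssim|F|_2^{1/2}|f|_p^{1/2}\lesssim(M_0M_1)^{1/2}=N^{-1/3}M_1,
\]
as required.

Next, for each $j\geq(1-\delta)n$, we take $f=\omega_j$, $F=u_j$ and
\[
\Theta=2^{j(1-\delta)}a_j,\qquad\lambda=4^j,\qquad\eta=2^{-j\delta},\qquad\mbox{so that}\quad\lambda^{1/2}\eta\,\Theta=2^jb_j\geq2^{j(2+\kappa)}.
\]
The first line of \eqref{eqn-conditions} holds as before, and the bound on $F$ is \eqref{eqn-BS}. By Lemma \ref{lem-stress}, \eqref{eqn-norm2} and the identity $4^{j(1-\delta)}a_j=2^jb_j$,
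\[
|\Psi|_\infty\lesssim|u_j|_\infty|\nabla S_{j-1}u|_\infty+2^j\big(|\sigma^j|_\infty+|\sigma^{j-1}|_\infty\big)\lesssim2^jb_j\big(1+(4^jt)^{-\beta}\big).
\]

For $j<(1-\delta)n$ no equation is needed. Here $\omega_j=\Delta_jS_n\omega$ and $a_j\geq2^{p\delta n}=N^2$. Therefore, for $t<\tau$,
\begin{equation}\label{eqn-lowblocks}
\frac{|\omega_j|_p}{2^{j(1-\delta)}a_j}\lesssim\frac{M_1}{N^2}=N^{-5\delta}.
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} Let $\varrho=C_*^{-p}/4$, take $c_0$ and $\eta_0$ from Lemma \ref{lem-comparison}, and fix $T$ with $e^{-c_0T}\leq\varrho$. For large $n$, all the above values of $\eta$ are at most $\eta_0$, and the left side of \eqref{eqn-lowblocks} is at most $1/C_*$. We remove from $\Omega_n$ the exceptional events of Lemma \ref{lem-comparison} for all the above martingales. By \eqref{eqn-tails}, the complement of the remaining event has probability at most
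\[
Ce^{-cN^{4\delta}/\eps}+4(1+NT)e^{-c_0N^{2\delta}/\eps}+\sum_{j\geq(1-\delta)n}2(1+4^jT)e^{-c_04^{j\delta}/\eps}.
\]
In the sum we have $4^{j\delta}\geq N^{2\delta(1-\delta)}$, and $2(1-\delta)>1$. So the total is at most $\exp(-N^\delta/\eps)$ for all $\eps\in(0,1]$, once $n$ exceeds some $n_0$.

Since $x\in\cB_n$, each process $X$ has $X(0)\leq1$. On the remaining event it therefore satisfies $X(t)\leq e^{-c_0t}+3\varrho<2$ for $t<\tau$. Thus $[u(t)]_n\leq\sqrt2$ for $t<\tau$, and $\|v(t)\|_{1/3}\leq K_n$ by Lemma \ref{lem-stress}. By Proposition \ref{prop-local} there is no blow-up at time $\tau$, and by continuity $[u(\tau)]_n<2$. Hence $\tau=T$. Finally, each process satisfies $X(T)\leq4\varrho=C_*^{-p}$. So $[u(T)]_n\leq1/C_*$, and $u(T)\in\cB_{n-1}$ by \eqref{eqn-norm2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-existence} and \ref{thm-exp}]
Any $x\in E$ lies in $\cB_n$ for all large $n$. Letting $n\to\infty$ in Proposition \ref{prop-step}, we see that $u_\eps^x$ exists on $[0,T]$ almost surely. Restarting at the times $T,2T,\dots$ gives global existence. The Feller property of the semigroup, which we denote by $\cP_t$, follows from Proposition \ref{prop-local}.

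Let $\nu$ be a probability measure on $E$ and $n\geq n_0$. By $k$ applications of Proposition \ref{prop-step},
\begin{equation}\label{eqn-descent}
(\cP_{kT}^*\nu)(\cB_n^{\rm c})\leq\nu(\cB_{n+k}^{\rm c})+\sum_{i>n}\exp(-2^{i\delta}/\eps).
\end{equation}

Fix $s<\alpha$, $L>0$ and $x\in\cB_n$. Suppose that the event of Proposition \ref{prop-step} occurs and that $\sup_{t\leq T}\|z_\eps(t)\|_s\leq L$. We claim that $\|u(T)\|_s\leq R$ for some $R=R(n,L,s)$. By \eqref{eqn-norm2}, $\cB_n$ is bounded in $\|\cdot\|_{-\beta}$, so $\ell(t)$ is bounded in every norm $\|\cdot\|_{s'}$ away from $t=0$. Hence $u=z_\eps+\ell+v$ is bounded in $\|\cdot\|_{\min\{s,1/3\}}$ away from $t=0$, which proves the claim for $s\leq1/3$. If $s>1/3$, then $\divv\Pi=\divv(u\otimes u)$. A bound for $\|u\|_{s'}$ on $[t',T]$, with $s'>0$, gives one for $\|u\otimes u\|_{s'}$. By \eqref{eqn-heat}, it then gives a bound for $\|v\|_{s'+1}$, and so for $\|u\|_{\min\{s,s'+1\}}$, on $[t'',T]$ for any $t''>t'$. The claim follows in finitely many steps.

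Given $r>0$, choose $n$ and $L$ so large that
\[
\sum_{i\geq n}\exp(-2^{i\delta}/\eps)+Ce^{-cL^2/\eps}\leq e^{-r/\eps},\qquad\eps\in(0,1],
\]
with $C$ and $c$ as in \eqref{eqn-tails}. The claim and \eqref{eqn-descent} yield, for all $k\geq0$,
\begin{equation}\label{eqn-final}
(\cP^*_{(k+1)T}\nu)\big(\|x\|_s>R\big)\leq\nu(\cB_{n+k}^{\rm c})+e^{-r/\eps}.
\end{equation}
Take for $\nu$ the Dirac mass at $0$, and $-\kappa<s<\alpha$. Then \eqref{eqn-final} shows that $\{\cP_{kT}^*\nu\}_{k\geq1}$ is tight in $E$. The Krylov-Bogoliubov theorem provides a measure $\mu$ with $\cP_T^*\mu=\mu$, and $T^{-1}\int_0^T\cP_t^*\mu\,dt$ is invariant for the semigroup.

If instead $\nu=\nu_\eps$ is invariant, we let $k\to\infty$ in \eqref{eqn-final}. Since $\nu_\eps(\cB_{n+k}^{\rm c})\to0$, we obtain the estimate of Theorem \ref{thm-exp}. As $r$ and $s<\alpha$ are arbitrary, it implies that $\nu_\eps(E^s)=1$ and that the family is exponentially tight in $E^s$.
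\end{proof}

\section{Lower bounds}\label{sec-lower}

By Theorem \ref{thm-exp} and (F1), every sequence $\eps\downarrow0$ has a subsequence along which $\{\nu_\eps\}$ satisfies an LDP in $E$. In this section and the next we fix such a subsequence and denote its action functional by $I$. The lower bounds of Theorem \ref{thm-main} amount to the following statement.

\begin{theorem}\label{thm-lower}
If $U(\bar x)<\infty$, then $\bar x\in E$ and $I(\bar x)\leq U(\bar x)$.
\end{theorem}

The invariance of the measures enters through the next identity.

\begin{lemma}\label{lem-DP}
For all $T>0$ and $\bar x\in E$,
\[
I(\bar x)=\min\Big\{I(x)+\tfrac12|\varphi|_{L^2(0,T;H)}^2:\ x\in E,\ \varphi\in L^2(0,T;H),\ u^{x,Q\varphi}(T)=\bar x\Big\}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop-noise} and (F2), the product of $\nu_\eps$ and the law of $\bz_\eps$ satisfies the LDP in $E\times\cZ_T$, along our subsequence, with functional $I(x)+J_T(\bz)$. The map $(x,\bz)\mapsto u(T)\in E$ is continuous on the open set $\cO_T$. By Lemma \ref{lem-skeleton}, this set contains all the points where the functional is finite. By invariance, the image of the product measure is $\nu_\eps$. We conclude by (F3) and the uniqueness of the action functional.
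\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
The sets $\{I\leq r\}$ are compact in $E$, and hence closed under convergence in the sense of distributions. Since the $\nu_\eps$ are probability measures, there is $x\in E$ with $I(x)=0$. By Lemma \ref{lem-DP}, $I(u^{x,0}(T))=0$ for all $T$. By Lemma \ref{lem-skeleton} and \eqref{eqn-energy}, $u^{x,0}(T)\to0$ in $H$ as $T\to\infty$. Therefore $I(0)=0$.

Let $(u,\varphi)$ be a pair admitted in the definition \eqref{eqn-U} of $U(\bar x)$, with finite cost $r$. By \eqref{eqn-energy}, $u\in L^2(-\infty,0;V)$. Let $u^T$ be the Leray solution on $[-T,0]$ with force $Q\varphi$ and $u^T(-T)=0$. Lemmata \ref{lem-skeleton} and \ref{lem-DP} give $I(u^T(0))\leq r$. By \eqref{eqn-stability},
\[
|u^T(0)-\bar x|_H^2\leq|u(-T)|_H^2\exp\Big(C\int_{-\infty}^0|u(t)|_V^2\,dt\Big)\to0,\qquad T\to\infty.
\]
Thus $\bar x\in\{I\leq r\}$, and it remains to take the infimum over $(u,\varphi)$.
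\end{proof}

\section{Upper bounds}\label{sec-upper}

\begin{theorem}\label{thm-upper}
For every $\bar x\in E$ we have $U(\bar x)\leq I(\bar x)$. Moreover, the sets $\{I\leq r\}$ are bounded in $H^{1/4}$.
\end{theorem}

\begin{proof}
Let $I(\bar x)\leq r$. By Lemma \ref{lem-DP} with $T=1$, we can write
\[
\bar x=z^{Q\varphi}(1)+e^{-A}x+v(1),\qquad I(x)+\tfrac12|\varphi|_{L^2(0,1;H)}^2\leq r.
\]
The first two terms are bounded in $H^{1/4}$ by a constant depending only on $r$. So is the third, because $E^{1/3}\subset H^{1/4}$ and $v$ is a continuous function on the compact set $\{I\leq r\}\times\{J_1\leq r\}\subset\cO_1$. This proves the second assertion.

Starting from $x^0=\bar x$ and applying Lemma \ref{lem-DP} repeatedly, we find $x^k\in E$ and $\varphi^k\in L^2(0,1;H)$ such that
\[
x^{k-1}=u^{x^k,Q\varphi^k}(1),\qquad I(x^{k-1})=I(x^k)+\tfrac12|\varphi^k|_{L^2(0,1;H)}^2,\qquad k\geq1.
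\]
All the $x^k$ lie in $\{I\leq r\}$, so they form a bounded sequence in $H$. By Lemma \ref{lem-skeleton}, each $u^{x^k,Q\varphi^k}$ is a Leray solution. We shift it to $[-k,-k+1]$ and join the pieces. The result is a Leray solution $u$ on $(-\infty,0]$ with $u(-k)=x^k$, whose control satisfies $\frac12\int_{-\infty}^0|\varphi|_H^2\,dt\leq I(\bar x)$. By \eqref{eqn-energy},
\[
|u(t)|_H^2\leq e^{-(t+k)}|x^k|_H^2+\int_{-\infty}^t|Q\varphi(s)|_{V'}^2\,ds,\qquad -k\leq t\leq0.
\]
Letting $k\to\infty$ and then $t\to-\infty$, we find that $|u(t)|_H\to0$. So $(u,\varphi)$ is admitted in \eqref{eqn-U}, and $U(\bar x)\leq I(\bar x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorems \ref{thm-lower} and \ref{thm-upper}, $I=U$ whichever subsequence was chosen. Hence the whole family satisfies the LDP in $E$ with functional $U$. For $s<-\kappa$ we apply (F3) to the embedding $E\subset E^s$. For $-\kappa<s<\alpha$, Theorem \ref{thm-exp} and (F1) give an LDP in $E^s$ along a subsequence of any sequence. By (F3), applied to the embedding $E^s\subset E$, its functional must again be $U$.
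\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H}]
Let the initial value have law $\nu_\eps$ and be independent of $W$. Then $u_\eps(1)=z_\eps(1)+y_\eps(1)$ has law $\nu_\eps$, and $y_\eps(1)\in E^{1/3}\subset H$. Moreover,
\[
\E|z_\eps(1)|_H^2=\eps\sum_k\frac{1-e^{-2\lambda_k}}{2\lambda_k}|Q_\eps^*e_k|_H^2\in\big[\theta_\eps/4,\ \theta_\eps/2\big].
\]
In particular $\nu_\eps(H)=1$. The map $\cO_1\ni(x,\bz)\mapsto y(1)\in H$ is continuous. As in Lemma \ref{lem-DP}, it follows that the laws of $y_\eps(1)$ satisfy an LDP in $H$. Its functional vanishes only at $0$, because this is true of $U$ and $J_1$. Hence $y_\eps(1)\to0$ in $H$, in probability. Since $S_n$ tends to the identity uniformly on compact subsets of $H$, we also have
\begin{equation}\label{eqn-highfreq}
\lim_{n\to\infty}\limsup_{\eps\to0}\eps\log\PP\big(|(1-S_n)y_\eps(1)|_H\geq\varrho\big)=-\infty,\qquad\varrho>0.
\end{equation}

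If the LDP holds in $H$, then $u_\eps(1)\to0$ in $H$ in probability, and hence so does $z_\eps(1)$. For Gaussian vectors this implies convergence in mean square, and thus $\theta_\eps\to0$.

Conversely, let $\theta_\eps\to0$. For $|\psi|_H=1$, the variance of $\langle(1-S_n)z_\eps(1),\psi\rangle$ is at most
\[
\eps\|G_\eps\|^2\int_0^\infty|A^{-\alpha/2}e^{-tA}(1-S_n)\psi|_H^2\,dt\lesssim\eps\,4^{-n(1+\alpha)}.
\]
As soon as $\E|z_\eps(1)|_H\leq\varrho/2$, the Gaussian concentration inequality gives
\[
\PP\big(|(1-S_n)z_\eps(1)|_H\geq\varrho\big)\leq\exp\big(-c\varrho^24^{n(1+\alpha)}/\eps\big).
\]
So \eqref{eqn-highfreq} holds with $u_\eps(1)$ in place of $y_\eps(1)$. The maps $S_n:E\to H$ are continuous and, by Theorem \ref{thm-upper}, they converge to the identity uniformly on the sets $\{U\leq r\}$. The LDP in $H$ follows from (F4).
\end{proof}

\section{Proof of Lemmata \ref{lem-stress} and \ref{lem-comparison}}\label{sec-lemmata}

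\begin{proof}[Proof of Lemma \ref{lem-stress}]
By \eqref{eqn-norm2}, $|u_j|_\infty+|x_j|_\infty\lesssim a_j$ for all $j$. Since $\beta=\kappa+2\delta$, it follows from \eqref{eqn-goodnoise} and \eqref{eqn-heat} that for $j\geq n$
\begin{equation}\label{eqn-high}
|u_j|_\infty+|z_j|_\infty+|S_jz|_\infty\lesssim2^{j\beta},\qquad|S_jZ|_\infty\lesssim4^{j\beta},\qquad|\ell_j(t)|_\infty\lesssim2^{j\beta}e^{-c4^jt}.
\end{equation}

\smallskip
\emph{Step 1. The gradient.} By Bernstein's inequality and \eqref{eqn-BS},
\[
|S_nu|_\infty\lesssim|\nabla S_nu|_\infty\lesssim N^\delta M_1=N^{2-4\delta}\leq N^{2(1-\delta)^2}.
\]
For $j<n$ we use $S_j=S_jS_n$. For $j>n$ we add the blocks with $n<i\leq j$, whose gradients sum to at most $C2^{j(1+\beta)}\leq C4^{j(1-\delta)}$. With the help of \eqref{eqn-BS} we conclude that
\begin{equation}\label{eqn-gradient}
|\nabla S_ju|_\infty\lesssim4^{j(1-\delta)},\qquad|u_j|_\infty\lesssim2^{j(1-2\delta)},\qquad j\geq(1-\delta)n-3.
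\end{equation}

\smallskip
\emph{Step 2. Interactions of high frequencies.} Let
\[
\cR^j=S_j\Pi-S_j(S_{j+2}u\otimes S_{j+2}u),\qquad\Gamma=\sup_{t\leq t_1}\sum_{i\geq n}2^{i\beta}|v_i(t)|_\infty.
\]
The number $\Gamma$ is finite, because $v\in C([0,t_1];E^{1/3})$ and $\beta<1/3$. Applying \eqref{eqn-product} to $z\otimes y$ and $y\otimes u$, we obtain
\[
\cR^j=S_jZ-S_j(S_{j+2}z\otimes S_{j+2}z)+\sum_{(i,l)\in\Lambda_j}S_j(z_i\otimes y_l+y_i\otimes u_l).
\]
Since $y=\ell+v$, the bounds \eqref{eqn-high} and \eqref{eqn-elementary} give
\begin{equation}\label{eqn-R}
|\cR^j(t)|_\infty\lesssim4^{j\beta}+t^{-\beta}+\Gamma,\qquad j\geq n.
\end{equation}

We now estimate $\Gamma$. For $n\leq i\leq2n$ we simply write $v=u-z-\ell$, and get $|v_i|_\infty\lesssim2^{i\beta}$. For $i>2n$ we use the equation. As $\Delta_i=\Delta_iS_{i+1}$ and $\Delta_i(S_{i-3}u\otimes S_{i-3}u)=0$,
\[
\Pi_i=\Delta_i\cR^{i+1}+\Delta_i\big(S_{i+3}u\otimes S_{i+3}u-S_{i-3}u\otimes S_{i-3}u\big).
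\]
Here $|S_{i\pm3}u|_\infty\lesssim N^2+2^{i\beta}$ and $|(S_{i+3}-S_{i-3})u|_\infty\lesssim2^{i\beta}$. Hence
\[
|\Pi_i(t)|_\infty\lesssim N^22^{i\beta}+4^{i\beta}+t^{-\beta}+\Gamma,
\]
and \eqref{eqn-v}, \eqref{eqn-heat} and \eqref{eqn-elementary} yield
\begin{equation}\label{eqn-vi}
|v_i(t)|_\infty\lesssim2^{-i}\big(N^22^{i\beta}+4^{i\beta}+\Gamma\big),\qquad i>2n.
\end{equation}
Since $3\beta<1$, summation gives
\[
\Gamma\lesssim\sum_{i\leq2n}4^{i\beta}+\sum_{i>2n}\big(N^22^{i(2\beta-1)}+2^{i(3\beta-1)}+2^{i(\beta-1)}\Gamma\big)\lesssim N^{4\beta}+N^{2(\beta-1)}\Gamma.
\]
For large $n$ the last term can be absorbed. As $4\beta=\frac43-16\delta\leq1+\kappa$, we arrive at
\[
\Gamma\lesssim N^{1+\kappa}=b_n.
\]
The bound $\|v(t)\|_{1/3}\leq K_n$ now follows from \eqref{eqn-vi} for the blocks $i>2n$, and from $v=u-z-\ell$ for the others.

We have $4^{j\beta}\leq b_j$ and $b_n\leq b_j$ for all $j$. Thus \eqref{eqn-R} gives
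\begin{equation}\label{eqn-R2}
|\cR^j(t)|_\infty\lesssim b_j+t^{-\beta}\leq b_j\big(1+(4^jt)^{-\beta}\big)
\end{equation}
for $j\geq n$. If $(1-\delta)n-1\leq j<n$, the observation on frequencies which led to \eqref{eqn-product} shows that
\[
\cR^j=S_j\cR^n+\sum_{(i,l)\in\Lambda_j\setminus\Lambda_n}S_j(u_i\otimes u_l).
\]
By \eqref{eqn-gradient}, the term with indices $(i,l)$ is bounded by $C2^{i(1-2\delta)}a_l\lesssim b_i$. Moreover $\sum_{j<i\leq n+2}b_i\lesssim b_j$, since $b_i$ decreases geometrically up to $i=n$. So \eqref{eqn-R2} holds for these $j$ as well.

\smallskip
\emph{Step 3. The commutator.} Let $j\geq(1-\delta)n-1$, and split $S_{j+2}u=\bar u+\tilde u$ with $\bar u=S_{j-2}u$. The operator $S_j$ leaves $\bar u$ and $\bar u\otimes\bar u$ unchanged, and $S_ju=\bar u+S_j\tilde u$. Therefore
\begin{align*}
\sigma^j-\cR^j&=\big[S_j(\bar u\otimes\tilde u)-\bar u\otimes S_j\tilde u\big]+\big[S_j(\tilde u\otimes\bar u)-S_j\tilde u\otimes\bar u\big]\\
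&\qquad+S_j(\tilde u\otimes\tilde u)-S_j\tilde u\otimes S_j\tilde u.
\end{align*}
By \eqref{eqn-comm} and \eqref{eqn-gradient},
\[
|\sigma^j-\cR^j|_\infty\lesssim\big(2^{-j}|\nabla\bar u|_\infty+|\tilde u|_\infty\big)|\tilde u|_\infty\lesssim2^{j(1-2\delta)}a_j=b_j.
\]
Together with \eqref{eqn-R2}, this is the required bound on $\sigma^j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-comparison}]
Put $\mu=\lambda\varrho^\delta/K$, so that $\varrho^\delta/K\leq\mu\leq\lambda$. Since $X^{1+\delta}\geq\varrho^\delta(X-\varrho)$, inequality \eqref{eqn-drift} implies
\[
(X-\sm)'\leq-\mu(X-\varrho)+K\lambda\eta^2\big(1+(\lambda t)^{-2\beta}\big).
\]
Let $\tilde\sm(t)=\int_0^te^{\mu s}\,d\sm(s)$, which can be defined pathwise by integration by parts. Variation of constants gives
\[
X(t)\leq e^{-\mu t}+\varrho+K\eta^2\int_0^{\lambda t}e^{-(\lambda t-s)\varrho^\delta/K}(1+s^{-2\beta})\,ds+e^{-\mu t}|\tilde\sm(t)|.
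\]
As $2\beta<1$, the integral is bounded uniformly in $\lambda t$. So the third term is at most $\varrho$ if $\eta_0$ is small.

By \eqref{eqn-bracket}, $\langle\tilde\sm\rangle(t)\leq\frac12K^2\varrho^{-\delta}\eps\eta^2e^{2\mu t}$. Suppose that the last term exceeds $\varrho$ at some $t\in[k/\mu,(k+1)/\mu]$, with $k\geq0$ an integer. Then $|\tilde\sm|$ exceeds $\varrho e^k$ by time $(k+1)/\mu$. By the exponential martingale inequality, this has probability at most
\[
2\exp\Big(-\frac{\varrho^{2+\delta}}{e^2K^2\eps\eta^2}\Big).
\]
At most $1+\lambda T$ such intervals are needed to cover $[0,T]$. The lemma follows with $c_0=\varrho^{2+\delta}/(eK)^2$, which is smaller than $\mu$.
\end{proof}

\appendix

\section{The stochastic convolution and its square}\label{app}

Here we prove Proposition \ref{prop-noise}. Constants may now depend on $T$.

We use the following standard criterion. Let $Y$ be a random field with $Y(0)=0$, whose blocks take values in the Wiener chaos of order $d\in\{1,2\}$. Suppose that, for some $\vartheta\in(0,1)$,
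\begin{equation}\label{eqn-criterion}
\E|Y_j(t,\xi)-Y_j(t',\xi)|^2\leq L^2|t-t'|^\vartheta4^{-js'},\qquad t,t'\leq T,\quad\xi\in\mathbb{T}^2,\quad j\geq0.
\end{equation}
Then, for $s<s'$, $Y$ has a version in $C([0,T];\cC^s)$, and
\begin{equation}\label{eqn-moments}
\Big(\E\sup_{t\leq T}\|Y(t)\|_s^q\Big)^{1/q}\leq Cq^{d/2}L,\qquad q\geq2,
\end{equation}
with $C$ independent of $q$. Indeed, fix $q_0$ with $1/q_0<\vartheta/4$ and $2/q_0<s'-s$. For $q\geq q_0$, hypercontractivity and Minkowski's inequality bound the norm of $Y_j$ in $L^q(\Omega;W^{\vartheta/4,q_0}(0,T;L^{q_0}))$ by $Cq^{d/2}L2^{-js'}$. One then applies the Sobolev embedding in time and Bernstein's inequality in space, and sums over $j$.

For a bounded operator $F$ in $H$, let
\[
\zeta^F(t)=\int_0^te^{-(t-s)A}A^{-\alpha/2}F\,dW(s),\qquad\mbox{so that}\quad z_\eps=\sqrt\eps\,\zeta^{G_\eps}.
\]
The Wiener chaos kernel of a linear, or centered quadratic, function of $\zeta^F$ is obtained from the one for $F=I$ by applying $F^*$, respectively $F^*\otimes F^*$. Hence it suffices to check \eqref{eqn-criterion} for $F=I$; in general $L$ is multiplied by $\|F\|^d$. For $F=I$ the Fourier coefficients of $\zeta=\zeta^F$ are independent, up to complex conjugation, and
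\[
\E|\hat\zeta(t,k)|^2\lesssim|k|^{-2-2\alpha},\qquad\E|\hat\zeta(t,k)-\hat\zeta(t',k)|^2\lesssim|t-t'|^\vartheta|k|^{-2-2\alpha+2\vartheta}.
\]
So $\zeta$ satisfies \eqref{eqn-criterion} with $s'=\alpha-\vartheta$. Since $\vartheta$ can be taken small, \eqref{eqn-moments} gives the regularity of $z_\eps$ and its part of \eqref{eqn-tails}.

We turn to the square, and first let $\alpha\leq0$. Choose $\vartheta>0$ with $\gamma':=\gamma+2\vartheta<\kappa$. For $n\geq-1$, let $Y^n$ be $S_{n+1}\zeta\otimes S_{n+1}\zeta-S_n\zeta\otimes S_n\zeta$ minus its expectation. Only pairs of nonzero frequencies with $|k||k'|\geq2^n$ contribute to $Y^n$. By Wick's formula,
\begin{align*}
\E|Y_j^n(t,\xi)-Y^n_j(t',\xi)|^2&\lesssim|t-t'|^\vartheta\sum_{|k+k'|<2^{j+1},\ |k||k'|\geq2^n}(|k||k'|)^{-2+2\gamma+2\vartheta}\\
&\leq|t-t'|^\vartheta4^{-n\vartheta}\sum_{|k+k'|<2^{j+1}}(|k||k'|)^{-2+2\gamma'}\\
&\lesssim|t-t'|^\vartheta4^{-n\vartheta}4^{2j\gamma'}.
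\end{align*}
In the last step we used that $\sum_{k+k'=k''}(|k||k'|)^{-2+2\gamma'}\lesssim(1+|k''|)^{-2+4\gamma'}$ for $0<\gamma'<1/2$. Thus \eqref{eqn-moments} holds for $Y^n$ with $s=-2\kappa$ and $L\lesssim2^{-n\vartheta}$. For $F=G_\eps$ the law of $\zeta^F$ is invariant under translations. The expectation we subtracted is therefore constant in space, and the operation $\circ$ removes it. Summing over $n$, we obtain the almost sure convergence to $Z_\eps$, the remaining part of \eqref{eqn-tails}, and
\begin{equation}\label{eqn-approx}
\PP\Big(\sup_{t\leq T}\|Z_\eps-(S_nz_\eps\otimes S_nz_\eps)^\circ\|_{-2\kappa}>\varrho\Big)\leq C\exp\big(-c\varrho\,2^{n\vartheta}/\eps\big).
\end{equation}
If $\alpha>0$, take $0<\vartheta<\alpha$. The same three conclusions hold with $Z_\eps=(z_\eps\otimes z_\eps)^\circ$, because $|z_\eps|_\infty\lesssim\|z_\eps\|_\vartheta$ and $|z_\eps-S_nz_\eps|_\infty\lesssim2^{-n\vartheta}\|z_\eps\|_\vartheta$.

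It remains to prove the LDP. By the large deviation theorem for Gaussian measures on a separable Banach space \cite[Chapter 12]{DPZ}, the laws of $\sqrt\eps\,\zeta^G$ satisfy the LDP in $C([0,T];E)$. The functional is half the squared Cameron-Martin norm, namely
\[
z\mapsto\min\Big\{\tfrac12|\varphi|^2_{L^2(0,T;H)}:z=z^{Q\varphi}\Big\}.
\]
Next, $\E\sup_{t\leq T}\|\zeta^{G_\eps-G}(t)\|_{-\kappa}\to0$ as $\eps\to0$. Indeed, by \eqref{eqn-moments} with $-\kappa<s<\alpha$, the contribution of $(1-S_n)\zeta^{G_\eps-G}$ is at most $C2^{-n(s+\kappa)}$, uniformly in $\eps$. What is left consists of finitely many scalar Ornstein-Uhlenbeck processes, with intensities proportional to $|(G_\eps-G)^*e_k|_H\to0$. By Gaussian concentration,
\[
\lim_{\eps\to0}\eps\log\PP\Big(\sup_{t\leq T}\|z_\eps(t)-\sqrt\eps\,\zeta^G(t)\|_{-\kappa}>\varrho\Big)=-\infty,\qquad\varrho>0.
\]
By (F4), with identity maps, the laws of $z_\eps$ satisfy the same LDP as those of $\sqrt\eps\,\zeta^G$.

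Finally, the maps $\Phi^n(z)=(z,(S_nz\otimes S_nz)^\circ)$ are continuous from $C([0,T];E)$ to $\cZ_T$. If $\varphi$ ranges over a bounded set, then $z^{Q\varphi}$ is bounded in $C([0,T];H^{1-\gamma})$. Since $\gamma<\kappa$, it follows that $S_nz^{Q\varphi}\to z^{Q\varphi}$ in $C([0,T];H^{1-\kappa})$, uniformly in $\varphi$. By \eqref{eqn-embeddings}, $\Phi^n(z^{Q\varphi})\to\bz^{Q\varphi}$ in $\cZ_T$, again uniformly. In view of \eqref{eqn-approx}, (F4) gives the LDP for $\bz_\eps$ with action functional $J_T$. \qed

\end{document}
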